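# Sharp weak-type estimates for the Hessian in Δ-reduced Sobolev spaces in $L^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find, in every dimension $n\ge2$, the best constant in the weak-type $(1,1)$ Calderón–Zygmund inequality for the largest eigenvalue of $D^2u$ in terms of $\|\Delta u\|_1$. It equals $\frac12\big(\frac n{n-1}\big)^{n-1}$ for compactly supported functions, and twice as much for the Dirichlet problem over arbitrary bounded open sets. We also obtain the best constants for partial Hessians, and the optimal Alexandrov–Bakelman–Pucci measure estimate with data in $L^1+L^\infty$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be open and bounded. We study the second derivatives of functions in the Δ-reduced Sobolev spaces
$$W^{2,1}_\Delta(\Omega)=\{u\in W^{1,1}_0(\Omega):\Delta u\in L^1(\Omega)\},$$
$$W^{2,1}_{\Delta,0}(\Omega)=\text{closure of }C_0^\infty(\Omega)\text{ in the norm }\|\Delta u\|_1 .$$

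The size of the function $u$ itself is well understood. By [AF] and [CRT], solutions of the Dirichlet problem satisfy $u^*(t)\le N^*_{|\Omega|}(t)\|\Delta u\|_1$, where $N^*_{|\Omega|}$ is the rearranged Green function of the ball of volume $|\Omega|$, with pole at the center. Fontana and Morpurgo [FM] showed that on $W^{2,1}_{\Delta,0}(\Omega)$ this bound improves by the sharp factor $2^{-2/n}$, and they identified the optimal target spaces.

What separates these spaces from the usual Sobolev spaces is the behavior of $D^2u$. It need not be integrable [O], and the substitute is the weak-type inequality of Calderón and Zygmund [CZ]. Talenti's comparison theorem, on which the estimates for $u$ rest, says nothing about the best constant in this inequality.

Sharp weak-type constants for singular integrals in several variables have become accessible only recently.

- Ouyang, Spector and Stockdale [OSS] used partial balayage to prove the dimension-free bound $2$ for the vector Riesz transform.
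- Bañuelos, Hormozi and Volberg [BHV] found the exact norm of a single Riesz transform.
- The closest work to ours is [BSD]. It gives the sharp constant for a fixed, constant-coefficient combination of second derivatives, and a bound for the Hilbert–Schmidt norm of the Hessian which is shown to be sharp when $n=2,3$.

For a Gaussian counterpart of the Hilbert–Schmidt bound see [CCLZ].

We consider instead all pure second derivatives at once, through the largest eigenvalue
$$\Lambda u(x)=\max_{|e|=1}\partial_e^2u(x).$$
Set
$$\gamma_n=\Big(\frac n{n-1}\Big)^{n-1},\qquad 2=\gamma_2<\gamma_3=\tfrac94<\gamma_4<\dots\ \longrightarrow\ e .$$
Our first main result is the inequality
$$\tau\,|\{\Lambda u>\tau\}|\le\frac{\gamma_n}2\,\|\Delta u\|_1,\qquad u\in W^{2,1}_{\Delta,0}(\Omega),\quad\tau>0,\tag{1}$$
whose constant is sharp for every $n$ and every $\Omega$. For solutions of the Dirichlet problem the inequality holds with $\gamma_n$ in place of $\gamma_n/2$, with no regularity assumption on $\Omega$, and no smaller constant works for all $\Omega$. If $e$ is confined to a $k$-dimensional subspace, $k<n$, then $\gamma_n$ is replaced by $\gamma_{k+1}$, whatever the ambient dimension.

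For $k=1$, and for $n=2$, the constant in (1) is $1$ and can be reached by the existing $L^2$ methods. In all other cases the result appears to be new. In particular, we know of no earlier sharp weak-type $(1,1)$ estimate for the full Hessian in dimension $n\ge4$.

The second main result places (1) in a sharp one-parameter family. For every $c\ge0$,
$$|\{\Lambda u>\tau\}|\le\Big[1-\Big(1+\frac c{n\tau}\Big)^{-n}\Big]|\Omega|+\frac{n\gamma_n}{n\tau+c}\int_\Omega(-\Delta u-c)^+dx.\tag{2}$$
The case $c=0$ is (1). When $-\Delta u\le c$, the last term vanishes and (2) is the classical measure estimate of Alexandrov–Bakelman–Pucci (ABP) type. The ABP method ordinarily requires data in $L^n$, whereas (2) holds down to $L^1$. It is optimal for all values of $\tau$, $c$ and the integral.

The proof starts, as in [OSS], with partial balayage [GS]. We then replace the $L^2$ estimate of the bounded part by an inequality for a determinant. For the full Hessian this inequality is an instance of Šverák's quasiconvexity theorem [Sv], and we prove it by sliding paraboloids, as in [Sa] and [NT]. The two tools fit together without loss if the determinant bound is replaced by its tangent line on the set where mass has been swept.

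The extremal families are laminates, a technique used for related lower bounds in [CFM] and [BSV]. Constants of a similar form, attained by similar stopping schemes, occur in the martingale inequalities of Cox [Co] and Cox–Kemperman [CK].

Our estimates concern one end of the spectrum of $D^2u$ at a time; the other end is covered by passing to $-u$. We do not determine the best constant for a two-sided norm of $D^2u$ when $n\ge4$.

## 2. Sharp inequalities for $W^{2,1}_\Delta(\Omega)$ and $W^{2,1}_{\Delta,0}(\Omega)$

For $1\le k\le n$ and a symmetric $n\times n$ matrix $A$, let $\Lambda_k(A)$ be the largest eigenvalue of its upper left $k\times k$ block. We write $\Lambda_ku=\Lambda_k(D^2u)$, so that $\Lambda_nu=\Lambda u$. Throughout,
$$d=\min\{k+1,n\}\ge2 .$$
As usual, $f^\pm$ are the positive and negative parts of $f$, and $f^*$ is the decreasing rearrangement of $|f|$. We denote by $\Gamma$ the fundamental solution, $\Delta\Gamma=\delta_0$.

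If $\Delta u\in L^1_{\rm loc}(\Omega)$, then $u$ is locally a Newtonian potential plus a harmonic function. Hence $D^2u$ is defined a.e. by singular integrals. Suppose that $u_j\to u$ and $\Delta u_j\to\Delta u$ in $L^1_{\rm loc}(\Omega)$. Then $D^2u_j\to D^2u$ locally in measure, by [CZ] and interior estimates for harmonic functions, and Fatou's lemma gives
$$|\{x\in\Omega:\Lambda_ku>\tau\}|\le\liminf_j|\{x\in\Omega:\Lambda_ku_j>\tau\}|.\tag{3}$$

For $f\in L^1(\Omega)$ let $G_\Omega f$ be the Green potential of $f$, so that $-\Delta G_\Omega f=f$. When $\Omega$ is smooth, these potentials are exactly the elements of $W^{2,1}_\Delta(\Omega)$. For irregular sets we take $G_\Omega f$ as the solution of the Dirichlet problem, since uniqueness in $W^{1,1}_0$ can fail, for instance in a punctured ball.

**Theorem 1.** *Let $\Omega\subset\mathbb R^n$, $n\ge2$, be open and bounded, and let $1\le k\le n$.*

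*a) If $u=G_\Omega f$ with $f\in L^1(\Omega)$, in particular if $\Omega$ is smooth and $u\in W^{2,1}_\Delta(\Omega)$, then*
$$\big((\Lambda_ku)^+\big)^*(t)\le\frac{\gamma_d}{t}\,\|\Delta u\|_{L^1(\Omega)},\qquad 0<t\le|\Omega|.\tag{4}$$

*b) If $u\in W^{2,1}_{\Delta,0}(\Omega)$, then*
$$\big((\Lambda_ku)^+\big)^*(t)\le\frac{\gamma_d}{2t}\,\|\Delta u\|_1,\qquad 0<t\le|\Omega|.\tag{5}$$

*c) Both constants are sharp. For every $\Omega$,*
$$\sup_{0\ne u\in C_0^\infty(\Omega)}\ \sup_{0<t\le|\Omega|}\frac{t\,\big((\Lambda_ku)^+\big)^*(t)}{\|\Delta u\|_1}=\frac{\gamma_d}2,\tag{6}$$
*and if $k=n$ the supremum over $u$ has this value for each fixed $t\in(0,|\Omega|)$. No constant smaller than $\gamma_d$ makes (4) valid on all smooth bounded open sets, even for smooth positive $f$.*

If $a$ is a nonnegative symmetric matrix of trace at most $1$, then $\operatorname{tr}(aD^2u)\le(\Lambda u)^+$. Where $\Lambda u\ge0$, equality holds for the projection onto a top eigenvector. Theorem 1 therefore gives an estimate for operators with merely measurable coefficients.

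**Corollary 1.** *For every measurable field $a(x)$ of nonnegative symmetric matrices with $\operatorname{tr}a\le1$,*
$$\tau\,\Big|\Big\{\sum a_{ij}\partial_{ij}u>\tau\Big\}\Big|\le\frac{\gamma_n}2\|\Delta u\|_1,\qquad u\in W^{2,1}_{\Delta,0}(\Omega),\quad\tau>0 .$$
*No smaller constant works for all such $a$.*

On the whole space no cancellation of the data is needed.

**Corollary 2.** *Let $f\in L^1(\mathbb R^n)$, and let $D^2u$ be the matrix of singular integrals $D^2\Gamma*f$. Then*
$$\tau\,|\{\Lambda_ku>\tau\}|\le\|f^+\|_1+(\gamma_d-1)\|f^-\|_1,\qquad\tau>0 .\tag{7}$$

### Proof of the inequalities

We begin with the determinant inequality. For a symmetric matrix $M$, let $\det^+M=\det M$ if $M\ge0$, and $\det^+M=0$ otherwise. Let $A'$ and $A''$ be the diagonal blocks of $A$ of sizes $k$ and $n-k$, and define
$$F(A)={\det}^+(I-A')\,(1-\operatorname{tr}A'')^+,\qquad q(s)=\big((1+s/d)^+\big)^d .$$
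The second factor of $F$ is omitted when $k=n$.

The function $F$ is continuous. Where it does not vanish, it is a product of $d$ positive numbers whose sum is $d-\operatorname{tr}A$. By the arithmetic–geometric mean inequality,
$$0\le F(A)\le q(-\operatorname{tr}A),\qquad F(A)=0\ \text{ if }\ \Lambda_k(A)>1 .\tag{8}$$

**Lemma 1.** *If $g\in W^{2,d}(\mathbb R^n)$ has compact support, then $\int_{\mathbb R^n}\big(F(D^2g)-1\big)\ge0$.*

**Proof.** Since $F(A)\le C(1+|A|)^d$, mollification reduces the claim to $g\in C_0^\infty$. Write points as $(x,y)\in\mathbb R^k\times\mathbb R^{n-k}$, and set
$$w(\xi,y)=\max_{x\in\mathbb R^k}\Big[g(x,y)-\tfrac12|x-\xi|^2\Big].$$
When $k=n$, the variable $y$ and all terms containing $\Delta_y$ are absent.

The function $w$ has compact support. It is semiconvex, being a supremum of functions with uniformly bounded Hessians. By Alexandrov's theorem [EG], it is twice differentiable a.e., and its distributional $y$-Laplacian is the pointwise one plus a nonnegative singular measure. The distributional Laplacian has total mass zero, so the pointwise one satisfies
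$$\int\Delta_yw\,d\xi\,dy\le0 .\tag{9}$$

Let $Q$ be a cube containing the supports of $g$ and $w$ in its interior. Take a point $(\xi,y)\in Q$ at which $w$ is twice differentiable, and let $x$ be a maximizer in the definition of $w(\xi,y)$. Then
$$\xi=x-\nabla_xg(x,y),\qquad D_x^2g(x,y)\le I .$$
Moreover $(x,y)\in Q$, since otherwise $\nabla_xg(x,y)=0$ and $x=\xi$. The function $w(\xi,\cdot)-g(x,\cdot)$ has a minimum at $y$, and therefore
$$1-\Delta_yw(\xi,y)\le\big(1-\Delta_yg(x,y)\big)^+ .$$

Now apply the area formula to the map $T(x,y)=(x-\nabla_xg(x,y),\,y)$ on the set $P=Q\cap\{D^2_xg\le I\}$. Its Jacobian there is $\det(I-D_x^2g)$. Using (9), we get
$$\int_QF(D^2g)=\int_{\mathbb R^n}\ \sum_{P\cap T^{-1}(\xi,y)}(1-\Delta_yg)^+\,d\xi\,dy\ \ge\int_Q(1-\Delta_yw)\ \ge\ |Q| .$$
Outside $Q$ we have $F(D^2g)=1$. ∎

The next lemma is the classical partial balayage, in the form we need.

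**Lemma 2.** *Let $s\in C_0^\infty(\mathbb R^n)$ and $\lambda>0$. There is a compactly supported $b\ge0$, belonging to $W^{2,p}(\mathbb R^n)$ for all $p<\infty$, such that with $D=\{b>0\}$*
$$s+\Delta b=\lambda\ \text{ a.e. in }D,\qquad D^2b=0\ \text{ and }\ s\le\lambda\ \text{ a.e. outside }D .$$
*In particular, $\int_Ds=\lambda|D|$.*

**Proof.** Choose $m>\lambda$ and $r>0$ with $s\le m\chi_{B_r}$. Define $\rho$ by $\lambda\rho^n=mr^n$, and take $R>\rho$. Let $b$ minimize
$$\int\Big(\tfrac12|\nabla b|^2+(\lambda-s)b\Big)$$
among nonnegative functions in $H^1_0(B_R)$.

By the theory of the obstacle problem [KS], $b\in W^{2,p}(B_R)$ for all $p<\infty$, and $-\Delta b\ge s-\lambda$ with equality on $D$. Furthermore, $b$ lies below every nonnegative supersolution. One such supersolution is the radial function $v$ which vanishes outside $B_\rho$ and satisfies $-\Delta v=m\chi_{B_r}-\lambda\chi_{B_\rho}$. Thus $b=0$ outside $B_\rho$, and we extend it by zero.

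The Hessian of a $W^{2,p}$ function vanishes a.e. on its zero set, which gives the assertions outside $D$. Finally, $\int_D\Delta b=\int\Delta b=0$, whence $\int_Ds=\lambda|D|$. ∎

We now combine the two lemmas. Given $c\ge0$, put
$$\lambda=\frac{d(1+c)}{d-1},\qquad K=\Big(\frac{d+c}{d-1}\Big)^{d-1}.\tag{10}$$
Then $q'(\lambda)=K$ and $q(\lambda)=K(\lambda-c)$. In other words, $L(s)=K(s-c)$ is the tangent line to $q$ at $\lambda$. Define
$$H(s)=\begin{cases}q(s)&\text{if }s\le\lambda,\\ L(s)&\text{if }s\ge\lambda .\end{cases}$$
The function $H$ is convex, nondecreasing and $K$-Lipschitz. Consequently
$$L(s)\le H(s)\le q(c)+K(s-c)^+,\qquad H(0)=1 .\tag{11}$$

**Proposition 1.** *Let $u\in C_0^\infty(\Omega)$, $s=-\Delta u$ and $E=\{\Lambda_ku>1\}$. Then*
$$|\Omega|\le\int_{\Omega\setminus E}H(s)+K\int_E(s-c)^+ .\tag{12}$$

**Proof.** Take $b$ and $D$ from Lemma 2, and let $g=u-b$. Set
$$\Theta=H(s)\chi_{\mathbb R^n\setminus E}+L(s)^+\chi_E .$$
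By (11), $\Theta\ge L(s)$ everywhere.

On $D$ we have $-\Delta g=\lambda$ a.e., so $F(D^2g)\le q(\lambda)=L(\lambda)$ by (8). Since $L$ is affine and $\int_Ds=\lambda|D|$,
$$\int_DF(D^2g)\le L(\lambda)|D|=\int_DL(s)\le\int_D\Theta .$$

Almost everywhere outside $D$ we have $D^2g=D^2u$ and $s\le\lambda$. There (8) shows that $F(D^2g)=0$ at points of $E$, and $F(D^2g)\le q(s)=H(s)$ at the other points. Hence $F(D^2g)\le\Theta$ a.e. outside $D$.

Lemma 1 now yields $\int(\Theta-1)\ge0$. Since $\Theta=1$ outside $\Omega$, this is (12). ∎

**Proof of Theorem 1, a) and b).** Inserting (11) into (12) gives
$$q(c)\,|E|\le\big(q(c)-1\big)|\Omega|+K\int_\Omega(s-c)^+ .\tag{13}$$
For $c=0$ we have $q(c)=1$ and $K=\gamma_d$. Also $\int s=0$, so $\int s^+=\frac12\|\Delta u\|_1$. Applying (13) to $u/\tau$, we obtain
$$\tau\,|\{\Lambda_ku>\tau\}|\le\frac{\gamma_d}2\|\Delta u\|_1,\qquad u\in C_0^\infty(\mathbb R^n).\tag{14}$$
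By (3) this extends to $W^{2,1}_{\Delta,0}(\Omega)$, and it is equivalent to (5).

For a), suppose first that $\Omega$ is smooth. Extend $u=G_\Omega f$ by zero, and let $\omega_y$ be the harmonic measure of $\Omega$ at $y$. In the sense of distributions on $\mathbb R^n$,
$$\Delta u=-f\chi_\Omega+\int_\Omega f(y)\,\omega_y\,dy .$$
This is a measure of total variation at most $2\|f\|_1$. The mollifications $u_j$ of $u$ thus belong to $C_0^\infty(\mathbb R^n)$ and satisfy $\|\Delta u_j\|_1\le2\|f\|_1$. Moreover $u_j\to u$ and $\Delta u_j\to-f$ in $L^1_{\rm loc}(\Omega)$. From (14) and (3),
$$\tau\,|\{x\in\Omega:\Lambda_ku>\tau\}|\le\gamma_d\|f\|_1 .$$

A general $\Omega$ is an increasing union of smooth open sets $\Omega_j$. Monotone convergence, applied to $f^+$ and $f^-$, gives $G_{\Omega_j}f\to G_\Omega f$ in $L^1(\Omega)$. Apply (3) on each relatively compact open subset of $\Omega$, and then exhaust $\Omega$. This proves (4). ∎

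**Proof of Corollary 2.** By scaling and density we may assume that $\tau=1$, $f\in C_0^\infty$ and $u=\Gamma*f$. Let $\chi\in C_0^\infty(B_2)$ equal $1$ on $B_1$, and set
$$u_R=\chi(x/R)\,(u-m_R),$$
where $m_R=0$ if $n\ge3$ and $m_R=\frac{\log R}{2\pi}\int f$ if $n=2$.

For large $R$ we have $|D^2u_R|\le CR^{-n}$ on the annulus $S_R=B_{2R}\setminus B_R$. Hence $E=\{\Lambda_ku_R>1\}$ equals $\{\Lambda_ku>1\}\cap B_R$. Take $c=0$ and $s=-\Delta u_R$. Since $H(s)=1+s+O(s^2)$ near $0$ and $\int s=0$,
$$\int_{S_R}\big(H(s)-1\big)=\int f+O(R^{-n}).$$
On $B_R$ we have $s=-f$, and $H(s)\le1+\gamma_ds^+$ by (11). Thus (12), with $\Omega=B_{2R}$, gives
$$|E|\le\gamma_d\|f^-\|_1+\int f+O(R^{-n}).$$
Letting $R\to\infty$ proves (7). ∎

### Proof of sharpness

Consider probability measures with finitely many atoms on the space of diagonal matrices. To *split the $j$-th entry* of an atom $A$ means the following. We replace a portion $m\delta_A$ of the measure by $m\big(p\,\delta_B+(1-p)\delta_C\big)$, where $A=pB+(1-p)C$ and $B,C$ differ from $A$ only in the $j$-th diagonal entry. The two new values of that entry determine the relative weights $p$ and $1-p$. A *laminate* is a measure obtained from $\delta_0$ by finitely many splittings.

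The following realization lemma is standard. We include its short proof.

**Lemma 3.** *Let $\nu=\sum\nu_i\delta_{A_i}$ be a laminate. There is a constant $C_\nu$ with the following property. For every bounded open set $\Omega$ and every $\varepsilon>0$ there exist $u\in C_0^\infty(\Omega)$ and disjoint open sets $U_i\subset\Omega$ such that*
$$\|u\|_\infty<\varepsilon,\qquad|D^2u|\le C_\nu,\qquad D^2u=A_i\ \text{ on }U_i,\qquad\big|\,|U_i|-\nu_i|\Omega|\,\big|<\varepsilon .$$

**Proof.** We argue by induction on the number of splittings, starting from $u=0$. Consider a splitting with
$$B-A=\alpha\,e_j\otimes e_j,\qquad C-A=-\beta\,e_j\otimes e_j,\qquad p\alpha=(1-p)\beta .$$
Choose a smooth $1$-periodic function $h$ with $-\beta\le h''\le\alpha$, such that $h''=\alpha$ and $h''=-\beta$ on intervals of lengths close to $p$ and $1-p$, respectively.

Inside the open set where $D^2u=A$, choose a cutoff $0\le\varphi\le1$. It should equal $1$ on an open set of measure close to $m|\Omega|$, and have support of measure close to $m|\Omega|$ as well. Add to $u$ the function $N^{-2}\varphi(x)h(Nx_j)$. This function is $O(N^{-2})$, and its Hessian is
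$$\varphi\,h''(Nx_j)\,e_j\otimes e_j+O(N^{-1}).$$
The error term vanishes wherever $\varphi$ is locally constant. Taking $N$ large completes the step. ∎

In particular, $\int_\Omega\Psi(D^2u)\to|\Omega|\int\Psi\,d\nu$ as $\varepsilon\to0$, for every continuous $\Psi$.

**Lemma 4.** *For every $\eta>0$ there is a laminate $\nu$ such that the numbers*
$$\alpha=\nu\{A:\Lambda_k(A)\ge1,\ \operatorname{tr}A=0\},\qquad\beta=\int(\operatorname{tr}A)^-d\nu$$
*satisfy $\beta>0$ and $\alpha/\beta>\gamma_d-\eta$.*

**Proof.** Since $\Lambda_n\ge\Lambda_{n-1}$, we may assume that $k<n$, so that $d=k+1$. Fix small $\epsilon,\delta>0$ and proceed as follows.

1. Split the $d$-th entry of the zero matrix into $-1/k$ and $\epsilon$. The first value has weight $p=k\epsilon/(1+k\epsilon)$.

2. On the branch with value $\epsilon$, split the first entry into $1$ and $-\epsilon$. The value $1$ has relative weight $\epsilon/(1+\epsilon)$. Both new matrices have nonnegative trace.

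3. On the branch with value $-1/k$, split the entries $j=1,\dots,k$ in turn into $1$ and $-1/k$, stopping as soon as a $1$ appears. At each step the value $-1/k$ has relative weight $k/d$. The matrix stopped at step $j$ has trace $1-j/k\ge0$. The one matrix that is never stopped has trace $-d/k$ and weight $p(k/d)^k=p/\gamma_d$.

4. Split the first entry of this last matrix into $1$, with relative weight $1-\delta$, and a large negative value. The first new matrix has trace $0$ and the second has negative trace.

5. Consider each atom of trace $T>0$. All of them have a $1$ among their first $k$ entries. Split the $d$-th entry so that, with relative weight $1-\delta$, it decreases by $T$. The first new matrix has trace $0$ and the second has positive trace.

Steps 4 and 5 do not change the integral of $(\operatorname{tr}A)^-$. Therefore
$$\beta=\frac{p\,d}{k\,\gamma_d},\qquad\alpha\ge(1-\delta)\Big(p+\frac{(1-p)\epsilon}{1+\epsilon}\Big).$$
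Since $(1-p)\epsilon=p/k$, it follows that
$$\frac\alpha\beta\ge(1-\delta)\,\gamma_d\,\frac kd\Big(1+\frac1{k(1+\epsilon)}\Big).$$
The right-hand side tends to $\gamma_d$ as $\epsilon,\delta\to0$. ∎

**Proof of Theorem 1, c).** Apply Lemma 3 in $\Omega$ to the laminate of Lemma 4. As $\varepsilon\to0$, the resulting functions satisfy
$$|\{\Lambda_ku\ge1\}|\ge\alpha|\Omega|-o(1),\qquad\|\Delta u\|_1=2\|(\Delta u)^-\|_1\to2\beta|\Omega| .$$
This proves (6). The assertion for a fixed $t$ is a special case of Theorem 2 below.

It remains to prove the sharpness of (4). We shall remove the positive part of $\Delta u$ by making small holes in the domain.

Keep $\nu,\alpha,\beta$ as above. Let $B=B_{1/2}$, and let $\rho>0$ be small. Lemma 3 provides $u\in C_0^\infty(B)$ and a compact set $Z\subset B$ such that $\Delta u=0$ near $Z$, $\Lambda_ku\ge1$ on $Z$, and
$$\|u\|_\infty<\rho/4,\qquad|Z|\ge\alpha|B|-\rho,\qquad\|(\Delta u)^-\|_1\le\beta|B|+\rho .$$

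Write $\Delta u=\phi-\psi$ with nonnegative $\phi,\psi\in C_0^\infty(B\setminus Z)$ and $\int\psi\le\beta|B|+2\rho$. For example, take
$$\psi=\tfrac12\zeta\big(\sqrt{(\Delta u)^2+\kappa^2}-\Delta u\big),$$
where $\kappa>0$ is small and $\zeta\in C_0^\infty(B\setminus Z)$ is a cutoff equal to $1$ on the support of $\Delta u$.

Divide the support of $\phi$ into finitely many pieces of diameter at most $\delta$. Concentrate the $\phi$-mass of each piece at one of its points, and call the resulting measure $\sigma$. The function $z=\Gamma*(\sigma-\phi)$ is smooth away from the atoms of $\sigma$, and tends to $-\infty$ at each of them. As $\delta\to0$, we have $z\to0$ in $C^2$ near $Z$ and uniformly on $\{|x|\ge1\}$.

Now set $w=\rho(1-|x|^2)+u+z$. Then
$$\Delta w=\sigma-\psi-2n\rho .$$
For small $\delta$ we have $w<\rho/8$ on $\{|x|\ge1\}$, while
$$w>\rho/4\quad\text{and}\quad\Lambda_kw\ge1-3\rho\qquad\text{on }Z .$$

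By Sard's theorem we can choose a regular value $\ell\in(\rho/8,\rho/4)$ of $w$. Then $\Omega=\{w>\ell\}$ is a smooth open set with $Z\subset\Omega\subset B_1$, and its closure contains no atom of $\sigma$. Hence, in $\Omega$,
$$v:=w-\ell=G_\Omega f,\qquad f=\psi+2n\rho>0 .$$
We conclude that
$$\sup_t\frac{t\,\big((\Lambda_kv)^+\big)^*(t)}{\|f\|_{L^1(\Omega)}}\ge\frac{(1-3\rho)(\alpha|B|-\rho)}{\beta|B|+2\rho+2n\rho|B_1|}.$$
As $\rho\to0$ the right-hand side tends to $\alpha/\beta>\gamma_d-\eta$. ∎

## 3. Optimal measure estimates with data in $L^1+L^\infty$

In this section $k=d=n$. For $\tau>0$ and $c,M\ge0$, define
$$\Phi(\tau,c,M)=\Big[1-\Big(1+\frac c{n\tau}\Big)^{-n}\Big]|\Omega|+\frac{n\gamma_n}{n\tau+c}\,M .$$
The number $M$ will bound the mass of the part of $-\Delta u$ lying above height $c$. No condition is imposed on the positive part of $\Delta u$.

**Theorem 2.** *Let $\Omega\subset\mathbb R^n$, $n\ge2$, be open and bounded, and let $\tau>0$ and $c\ge0$. Every $u\in W^{2,1}_{\Delta,0}(\Omega)$ satisfies*
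$$|\{\Lambda u>\tau\}|\le\Phi\Big(\tau,\,c,\int_\Omega(-\Delta u-c)^+\Big).\tag{15}$$
*Moreover, for every $M>0$,*
$$\sup\Big\{|\{\Lambda u>\tau\}|:\ u\in C_0^\infty(\Omega),\ \int_\Omega(-\Delta u-c)^+\le M\Big\}=\min\{|\Omega|,\ \Phi(\tau,c,M)\}.\tag{16}$$

**Proof of Theorem 2.** With $K$ as in (10),
$$\frac K{q(c)}=\frac{n\gamma_n}{n+c}.$$
Dividing (13) by $q(c)$ therefore gives (15) for $\tau=1$ and $u\in C_0^\infty(\Omega)$. The general case follows by scaling and (3).

The right-hand side of (16) is continuous in $\tau$ and $M$. So it suffices to prove the lower bound for the sets $\{\Lambda u\ge\tau\}$, allowing an arbitrarily small excess in the constraint. By scaling we may take $\tau=1$. Since $\Phi(1,c,|\Omega|/K)=|\Omega|$, we may also assume that
$$M=\theta|\Omega|/K,\qquad 0<\theta\le1 .$$

For $0\le a\le a'$, a *round from $a$ to $a'$* is the following sequence of splittings. Starting from $-aI$, split the entries $j=1,\dots,n$ in turn into $1$ and $-a'$, stopping as soon as a $1$ appears. Every stopped matrix satisfies
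$$\Lambda_n(A)=1,\qquad-\operatorname{tr}A\le(n-1)a'-1 .\tag{17}$$
The only other matrix produced is $-a'I$, with relative weight $\big(\frac{1+a}{1+a'}\big)^n$. If $a=a'$, the round does nothing.

We construct a laminate $\nu$ in three steps, with $\lambda$ as in (10).

1. Perform a round from $0$ to $c/n$. The matrix $-(c/n)I$ receives weight $1/q(c)$.

2. On a fraction $\theta$ of this atom, perform a round from $c/n$ to $\lambda/n$. The matrix $-(\lambda/n)I$ receives weight $\theta/q(\lambda)$.

3. Split the first entry of $-(\lambda/n)I$ into $1$, with relative weight $1-\delta$, and a large negative value.

Because $(n-1)\lambda/n-1=c$, inequality (17) shows that all matrices stopped in steps 1 and 2 satisfy $-\operatorname{tr}A\le c$. The same is true of $-(c/n)I$. Both matrices produced in step 3 satisfy $-\operatorname{tr}A\ge c$, and the mean of $-\operatorname{tr}A$ over them is $\lambda$. Hence
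$$\int(-\operatorname{tr}A-c)^+d\nu=\frac{\theta(\lambda-c)}{q(\lambda)}=\frac\theta K=\frac M{|\Omega|},$$
$$\nu\{\Lambda_n\ge1\}\ge1-\frac{1-\theta}{q(c)}-\delta=\frac{\Phi(1,c,M)}{|\Omega|}-\delta .$$
Applying Lemma 3 and letting $\delta\to0$ proves (16).

Finally, let $0<t<|\Omega|$, and take $c=0$, $\tau=1$ and $M>t/\gamma_n$ in (16). We obtain $u\in C_0^\infty(\Omega)$ with $\|\Delta u\|_1\le2M$ and $|\{\Lambda u>1\}|>t$. In particular, $\big((\Lambda u)^+\big)^*(t)\ge1$. Letting $M\downarrow t/\gamma_n$ gives the remaining assertion of Theorem 1, c). ∎
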